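\documentclass[prd,aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{{\cal S}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Saturation of magnetic field generation in non-equilibrium phase
transitions: the large $N$ spectrum to all orders in the gauge coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged scalar fields that order after a phase transition carry fluctuating
currents, which generate magnetic fields. For $N$ scalars in a conducting
plasma the spectrum $S_B$ has been known to lowest order in the gauge
coupling. We obtain it to {\bf all orders} in $e^2N$, at leading order in
$1/N$. In the scaling stage of a radiation dominated universe the non-local
part of the photon polarization is as large as the local part. We prove that
at zero momentum it is a probability density in the ratio of its two times,
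with mean exactly $5/9$, and that this density dominates it at all other
momenta. This yields a series for the spectrum that converges for every
coupling, and the bound $S_B\le2\cS_{\max}k^2\eta/(e^2N)$, where $\eta$ is
conformal time and $\cS_{\max}\simeq27$. At late times $S_B$ tends to
$2k^2\eta\,\cS(k\eta)/(e^2N)$, with a function $\cS$ that contains no
parameter. For the spinodal stage we find a closed asymptotic form that covers
both the vacuum and the plasma. On the scale of 1 Mpc the magnetic energy is
more than seventy orders of magnitude below the published lowest order
estimates, so this source cannot seed the galactic dynamo.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Galaxies and clusters carry microgauss magnetic fields, and the dynamos that
may sustain them need a seed \cite{GR}. A primordial seed is usually measured
by the ratio $r(L)$ of the magnetic energy on scales above $L$ to the energy
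of the background radiation. A dynamo requires roughly
$r(1\,{\rm Mpc})\ge10^{-34}$ \cite{TW}. The high conductivity $\sigma$ of the
early universe is a serious obstacle \cite{TW,GS}, and causality forces the
spectrum to fall steeply at large scales \cite{DC}.

Boyanovsky, de Vega and Simionato \cite{BVS1} proposed as a source the current
fluctuations of charged scalars that undergo spinodal decomposition. They
expressed the spectrum exactly through the photon polarization and evaluated it
for $N$ scalars in Minkowski space-time. To lowest order in the gauge coupling
they found $S_B\propto e^2N/\lambda^2$, where $\lambda$ is the scalar
self-coupling. In ref.~\cite{BVS2} they followed the transition into the
scaling stage of a radiation dominated universe, again to lowest order. They
obtained $r(1\,{\rm Mpc})\sim10^{-34}$ at the electroweak temperature and
$10^{-14}$ at the QCD temperature. To our knowledge this remains the most
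complete calculation for the model.

Two other lines of work are close to ours. Calzetta and Kandus \cite{CK}
derived the large $N$ photon equations for scalars produced at reheating, and
recognized that long wavelength scalars screen the field through London
currents. In their problem the non-local polarization could be dropped, and no
plasma conductivity was included. Vachaspati \cite{V} estimated the field left
by the electroweak transition by equating the gauge potential to the phase
gradient of the Higgs field. The spectrum given by this prescription has
recently been computed for static random configurations \cite{VB,SS}. (The
scaling solution can also source magnetic fields through gravity \cite{HISS},
a mechanism we do not consider.)

\vspace{1mm}
{\bf The goals of this article:} We remove the restriction to lowest order in
the gauge coupling. The difficulty lies in the scaling stage. There the
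non-local polarization extends over the whole history of the system, and it
cancels the London term exactly for a static uniform potential. It cannot be
dropped, and it is not evident that any screening survives. We find the
following.
\begin{itemize}
\item The non-local kernel has a positivity property, eq.~(\ref{dom}), and
obeys two exact sum rules, eq.~(\ref{sum}).
\item The spectrum is given by a series, eq.~(\ref{series}), that converges
for all values of the parameters. It obeys the bound (\ref{ceiling}).
\item At late times the spectrum takes the universal form (\ref{limit}), which
attains the bound at long wavelengths up to a numerical factor.
\item The spinodal spectrum of ref.~\cite{BVS1} is extended to all couplings
by eq.~(\ref{spin}).
\end{itemize}
The first three statements are proved from the photon equation (\ref{full}).
The last is the leading term of an expansion in $1/\mu t$, where $\mu$ is the
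spinodal growth rate.

Section II describes the mechanism and section III the model. In section IV we
derive the photon equation and study its kernel. Section V solves it and draws
the cosmological consequences. Estimates on Bessel integrals are collected in
the appendix.

\section{The physical picture}

The current of the scalars is
\begin{equation}\label{current}
\vec J=2e\,{\rm Im}\,\Phi^\dagger\nabla\Phi-2e^2\,\Phi^\dagger\Phi\,\vec A .
\end{equation}
A lowest order calculation keeps only the first term, and the field it produces
grows with $\br{\Phi^\dagger\Phi}$. But the second term contains the same large
factor. It opposes the first, and the two become comparable when $e\vec A$
reaches the mean phase gradient of the scalars. For $N$ independent fields with
correlation length $\xi$ this suggests $A\sim1/(e\sqrt N\xi)$, whatever the
amplitude of $\Phi$. The potential then behaves as the composite gauge field of
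the $CP^{N-1}$ model \cite{CPN}. No expectation value $\br{\Phi}$ is needed.

This argument is incomplete, because the phases respond to the potential. Given
enough time they absorb a constant $\vec A$, and the current disappears. This
is the cancellation between the tadpole and bubble diagrams noted in
ref.~\cite{BVS1}. In the scaling stage the phases adjust in a Hubble time,
which is also the time scale of the source. The outcome therefore depends on
numbers of order one. We shall see that the phases absorb a weighted
{\em average} of the past values of $\vec A$. A growing potential exceeds this
average by a finite fraction, and that fraction is screened.

\section{The model}

We use the theory of refs.~\cite{BVS1,BVS2}. It has $N$ complex scalars of
charge $e$, with potential
$-\mu^2\phi^\dagger\phi+(\lambda/4N)(\phi^\dagger\phi)^2$ and zero mean field.
The additional neutral scalar of those papers does not contribute at leading
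order. The limit $N\to\infty$ is taken at fixed $\lambda$ and $e^2N$. We work
with conformal time $\eta$, conformally rescaled fields and the scale factor
$H_R\eta$. Primes denote time derivatives when attached to functions, and
$\int_q\equiv\int d^3q/(2\pi)^3$.

We take over two ingredients from refs.~\cite{BVS1,BVS2}.

{\bf i) Hard modes.} These stay in equilibrium, form a plasma at rest, and
enter the photon equation through a constant comoving conductivity $\sigma$.

{\bf ii) Soft modes.} These have large amplitudes and frozen phases. They form
a classical Gaussian field with
\begin{equation}
\br{\Phi_r(\eta,\vec x)\Phi^\dagger_s(\eta',\vec 0)}
=\delta_{rs}\int_q e^{i\vec q\cdot\vec x}\,u_q(\eta)\,u_q(\eta'),
\qquad u_q\ \mbox{real}.
\end{equation}
In the scaling stage the large $N$ solution is \cite{TS,BV}
\begin{equation}\label{modes}
u_q(\eta)=c\,\sqrt\eta\;\frac{J_2(q\eta)}{q^2},\qquad
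u_q''+\omega_q^2u_q=0,\qquad \omega_q^2=q^2-\frac{15}{4\eta^2}.
\end{equation}
The retarded Green function of this equation is, for $\eta>\eta'$,
\begin{equation}\label{green}
G_q(\eta,\eta')=\frac\pi2\sqrt{\eta\eta'}\,
\left[Y_2(q\eta)J_2(q\eta')-J_2(q\eta)Y_2(q\eta')\right].
\end{equation}
Since $\int_0^\infty J_2^2(x)\,x^{-2}dx=4/(15\pi)$, we have
\begin{equation}\label{mass}
I(\eta)\equiv\int_qu_q^2=\frac{2c^2\eta^2}{15\pi^3},\qquad
m^2(\eta)\equiv2e^2N\,I(\eta)=\frac{4e^2N\mu^2H_R^2}{\lambda}\,\eta^2 .
\end{equation}
The last equality fixes $c$: it says that $\br{\phi^\dagger\phi}$ lies at the
minimum of the potential. We use eq.~(\ref{modes}) for all $\eta>0$ and comment
on the earlier history in section \ref{sec:bound}.

Throughout, $S_B$ is the part of $\br{|\vec B_k|^2}$ per unit volume that is
generated by the soft currents. It is called $S^I_B$ in ref.~\cite{BVS1}.
Pre-existing fields and the thermal noise of the plasma add to it independently.

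\section{Magnetic field spectrum}

\subsection{The photon equation at large $N$}

At fixed $e^2N$ the one-loop polarization is complete at leading order, since
further internal photon or auxiliary field lines cost powers of $1/N$
\cite{CK}. By rotational invariance the transverse photon does not mix with
$A_0$ or with the auxiliary field.

Consider a mode $\vec\epsilon\,A(\eta)e^{i\vec k\cdot\vec x}$ with
$\vec\epsilon\cdot\vec k=0$, and write $q_T=\vec\epsilon\cdot\vec q$ and
$p=|\vec q+\vec k|$. To first order in $A$ the scalars change by
$$
\delta\Phi_{\vec q+\vec k}(\eta)=2e\,q_T\int_0^\eta d\eta'\,
G_p(\eta,\eta')\,A(\eta')\,\Phi_{\vec q}(\eta').
$$
In the first term of eq.~(\ref{current}) the variations of $\Phi$ and
$\Phi^\dagger$ contribute equally. Together with the second term they give the
mean current $-m^2(A-KA)$, where
\begin{equation}\label{K}
(KA)(\eta)=\int_0^\eta d\eta'\,K_k(\eta,\eta')A(\eta'),\qquad
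K_k(\eta,\eta')=\frac4{I(\eta)}\int_q q_T^2\,u_q(\eta)\,u_q(\eta')\,
G_p(\eta,\eta').
\end{equation}
By Wick's theorem, the fluctuations of the current at $A=0$ have the spectrum
\begin{equation}
{\cal N}_k(\eta,\eta')=4e^2N\int_qq_T^2\,u_q(\eta)u_p(\eta)\,
u_q(\eta')u_p(\eta')
\end{equation}
for each polarization. The Schwinger-Dyson formula of ref.~\cite{BVS1} reads
\begin{equation}\label{SD}
S_B(\eta,k)=2k^2\int d\eta_1d\eta_2\,{\cal D}_R(\eta,\eta_1)\,
{\cal D}_R(\eta,\eta_2)\,{\cal N}_k(\eta_1,\eta_2),
\end{equation}
where ${\cal D}_R$ is the retarded inverse of
$\partial_\eta^2+\sigma\partial_\eta+k^2+m^2(1-K)$.

The kernel ${\cal N}_k$ is a scalar product in the space of real functions of
$\vec q$ with norm $\|f\|^2=\int_qf^2$. Indeed
${\cal N}_k=m^2(\eta)m^2(\eta')\,(a(\eta),a(\eta'))$, with
\begin{equation}\label{a}
a(\eta;\vec q)=\frac{q_T\,u_q(\eta)\,u_p(\eta)}{e\sqrt N\,I(\eta)} .
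\end{equation}
Hence eq.~(\ref{SD}) becomes
\begin{equation}\label{SB}
S_B(\eta,k)=2k^2\|A(\eta)\|^2,
\end{equation}
where $A$ now takes values in that space and solves
\begin{equation}\label{full}
A''+\sigma A'+k^2A+m^2(A-KA)=m^2a,\qquad A(0)=A'(0)=0 .
\end{equation}
The lowest order calculation omits the term $m^2(A-KA)$.

Because $\vec\epsilon\cdot(\vec q+\vec k)=q_T$, the Cauchy-Schwarz inequality
gives $\int_qq_T^2u_q^2u_p^2\le\int_qq_T^2u_q^4$. Therefore
\begin{equation}\label{abound}
\|a(\eta)\|\le\bar a\sqrt\eta,\qquad \bar a^2=\frac{\cS_0}{e^2N},\qquad
\cS_0=\frac{75\pi^4}8\int_0^\infty\frac{J_2^4(x)}{x^4}\,dx\simeq1.74,
\end{equation}
with equality at $k=0$. (The decimal value is a hand quadrature of tabulated
values of $J_2$. No derivation depends on it.)

\subsection{Positivity of the memory kernel}

Scale invariance gives $K_k(\eta,\eta')=\eta^{-1}K_{k\eta}(1,\eta'/\eta)$.
At $k=0$ eqs.~(\ref{modes})--(\ref{mass}) and (\ref{K}) yield
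\begin{equation}\label{kappa}
\kappa(x)\equiv K_0(1,x)=\frac{5\pi^2}2\,x\int_0^\infty dq\,J_2(q)J_2(qx)
\left[Y_2(q)J_2(qx)-J_2(q)Y_2(qx)\right].
\end{equation}
The integrand oscillates. The sign of the integral follows from two facts in
position space. Let $\tau=\eta-\eta'$.

First, $G_q(\eta,\eta')$ is the Fourier transform of a finite {\em positive}
measure $G(\vec r)$ supported in $r\le\tau$. To see this, expand $G$ in the
mass term. The massless Green function $\delta(\tau-r)/4\pi r$ is positive and
causal. Each insertion brings the positive factor $15/4\eta^2$. This factor is
bounded between $\eta'$ and $\eta$, so the Volterra series converges.

Second, by Sonine's integral \cite{W}, $u_q(\eta)$ is the Fourier transform of
\begin{equation}
g_\eta(\vec y)=\frac c{2\pi^2\eta^{3/2}}\,\sqrt{\eta^2-y^2}\;\theta(\eta-y).
\end{equation}
We may take $c>0$. Then $g_\eta$ is non-negative, and it is smooth and
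{\em concave} in the ball $y<\eta$.

Let $v$ be a smooth, non-negative, radial function with compact support in
$y<\eta'$, and let $v_q$ be its transform. Then
\begin{equation}\label{pos}
\int_qq_T^2\,u_q(\eta)\,v_q\,G_p(\eta,\eta')
=\int d^3r\,G(\vec r)\,T(\vec r)\cos(\vec k\cdot\vec r),\qquad
T(\vec r)=-\int d^3y\,v(\vec y)\,(\vec\epsilon\cdot\nabla)^2
g_\eta(\vec r-\vec y).
\end{equation}
On the supports of $G$ and $v$ we have $|\vec r-\vec y|<\tau+\eta'=\eta$.
Causality thus confines the argument of $g_\eta$ to the region where it is
concave, and $T\ge0$ on the support of $G$. So the modulus of (\ref{pos}) is at
most its value at $k=0$.

Now choose for $v$ the convolution of $g_{\eta'-2\delta}$ with a non-negative
radial mollifier of radius $\delta$. As $\delta\to0$, $v_q\to u_q(\eta')$, and
the integrand on the left of (\ref{pos}) stays below a constant times
$(1+q)^{-4}$. Dominated convergence gives
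\begin{equation}\label{dom}
\boxed{\;|K_k(\eta,\eta')|\le\frac1\eta\,\kappa\Big(\frac{\eta'}\eta\Big)
\quad\mbox{for all }k.\;}
\end{equation}
In particular $\kappa\ge0$.

\subsection{Two sum rules}

Let $\hat\kappa(s)=\int_0^1x^s\kappa(x)\,dx$. Define
$$
U=u_q^2,\qquad
\chi=\int_0^\eta d\eta'\,G_q(\eta,\eta')\,\eta'^s\,u_q(\eta'),\qquad
W=2u_q\chi .
$$
By eq.~(\ref{prod}), $W=O(q^{-6})$ at large $q$ and the order of the
integrations may be exchanged. Then eq.~(\ref{K}) gives
\begin{equation}\label{mom}
\hat\kappa(s)\,\eta^s=\frac23\,
\frac{\int_0^\infty q^4W\,dq}{\int_0^\infty q^2U\,dq}.
\end{equation}

For $s=0$, both $\chi$ and $-\partial u_q/\partial(q^2)$ solve
$\chi''+\omega_q^2\chi=u_q$ and are $O(\eta^{9/2})$ as $\eta\to0$. The
homogeneous solutions behave as $\eta^{5/2}$ and $\eta^{-3/2}$, so the two
functions coincide. Thus $W=-\partial U/\partial(q^2)$, and an integration by
parts in (\ref{mom}) gives $\hat\kappa(0)=1$.

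For $s=1$ we have $\chi''+\omega_q^2\chi=\eta u_q$. Differentiating $W$ three
times and using the equations for $u_q$ and $\chi$, we find
\begin{equation}
W'''+4q^2W'-\frac{15}{\eta^2}W'+\frac{15}{\eta^3}W=4\eta U'+2U .
\end{equation}
Integrate this against $q^2dq$. The step is valid as an identity between
distributions in $\eta$, since the integrals of $q^2W$, $q^4W$ and $q^2U$
converge absolutely and locally uniformly in $\eta$. By scaling these
integrals equal $w_2\eta^5$, $w_4\eta^3$ and $f_2\eta^2$, with constant
coefficients. Hence
$$
(60-75+15)\,w_2+12\,w_4=10\,f_2 .
$$
The unknown $w_2$ drops out and $w_4=5f_2/6$. We have obtained
\begin{equation}\label{sum}
\boxed{\;\int_0^1\kappa(x)\,dx=1,\qquad\int_0^1x\,\kappa(x)\,dx=\frac59 .\;}
\end{equation}
The first rule is the Ward identity: a constant potential induces no current.
The second shows that the cancellation fails for a growing potential. A uniform
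$A\propto\eta$ induces $4/9$ of the full London current.

Thus $\kappa$ is a probability density, and Jensen's inequality gives
$\hat\kappa(s)\le(5/9)^s$ for $0<s\le1$. Fix any final time $\eta_f$ and set
$|f|_s=\sup_{0<\eta\le\eta_f}\eta^{-s}\|f(\eta)\|$. Eq.~(\ref{dom}) then
implies, for every $k$,
\begin{equation}\label{contr}
|Kf|_s\le(5/9)^s\,|f|_s,\qquad0<s\le1 .
\end{equation}

\section{The spectrum to all orders in $e^2N$}

The ratio of the London current to the Ohmic current is
\begin{equation}\label{gamma}
\gamma(\eta)=\frac{m^2\eta}\sigma\equiv\Big(\frac\eta{\eta_*}\Big)^3 .
\end{equation}
This is the actual parameter of the expansion in $e^2N$. However weak the
coupling, it exceeds one after the time $\eta_*$.

We first drop $A''$ from eq.~(\ref{full}), as is done for a good conductor in
ref.~\cite{BVS1}, and restore it in section \ref{sec:disp}.

\subsection{A convergent series and an upper bound}\label{sec:bound}

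Let $\Omega^2=k^2+m^2$. The solution of $\sigma w'+\Omega^2w=m^2f$ with
$w(0)=0$ is
\begin{equation}\label{R}
(Rf)(\eta)=\int_0^\eta d\eta'\,\frac{m^2(\eta')}\sigma\,
\exp\Big[-\frac1\sigma\int_{\eta'}^\eta\Omega^2\Big]\,f(\eta').
\end{equation}
This kernel is positive, and its integral is at most one because
$m^2\le\Omega^2$. So $|Rf|_s\le|f|_s$ for $s\ge0$.

The photon equation is $A=R(a+KA)$. By (\ref{contr}), $RK$ is a contraction
with ratio $\sqrt5/3$ in the norm $|\cdot|_{1/2}$. The unique solution of
finite norm is therefore
\begin{equation}\label{series}
A=\sum_{n=0}^\infty(RK)^nRa,\qquad
|(RK)^nRa|_{1/2}\le\Big(\frac{\sqrt5}3\Big)^n\bar a .
\end{equation}
Summing the bounds and using (\ref{SB}),
\begin{equation}\label{ceiling}
\boxed{\;S_B(\eta,k)\le\frac{2\,\cS_{\max}}{e^2N}\,k^2\eta,\qquad
\cS_{\max}=\frac{\cS_0}{(1-\sqrt5/3)^2}\simeq27 .\;}
\end{equation}
This holds for all $k$, $\eta$, $e^2N$, $\lambda$, $\mu$ and $\sigma>0$. The
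same proof applies to a conductivity that depends on time.

The solution is stable against remnants of earlier stages. An additional source
$h$ with $|h|_s<\infty$, $0<s<1/2$, changes $A$ by at most
$\eta^s|h|_s/[1-(5/9)^s]$. This is negligible compared with $\sqrt\eta$ at late
times. Any bounded source that starts at a positive time is of this type.

\subsection{The universal spectrum at late times}\label{sec:limit}

When $\gamma$ is large, $R$ should act as the identity. We therefore define
\begin{equation}\label{Ainf}
A_\infty=\sum_{n=0}^\infty K^na,\qquad
\|A_\infty(\eta)\|^2=\frac\eta{e^2N}\,\cS(k\eta).
\end{equation}
The constant $c$ cancels in $K$ and in $a$, so $\cS$ contains no parameter.
The series converges uniformly in $k$, so $\cS$ is continuous and
$\cS\le\cS_{\max}$.

To prove that $A$ approaches $A_\infty$, fix $X$ and let $k\eta_f\le X$. In the
estimates below, $\lesssim$ means an inequality up to a constant that depends
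only on $X$. The appendix shows that
\begin{equation}\label{smooth}
|\eta\,a'|_{1/2}\lesssim\bar a,\qquad
|\eta\,(Kf)'|_{1/2}\lesssim|f|_{1/2}.
\end{equation}

{\bf Action of $R$ on a differentiable source:} Suppose
$F=|f|_{1/2}+|\eta f'|_{1/2}$ is finite. Put $w=Rf$ and
$\vartheta=m^2/\Omega^2$, so that $0\le\vartheta\le1$ and
$0\le\vartheta'\le2/\eta$. The difference $y=w-\vartheta f$ obeys
$$
y'=-\frac{\Omega^2}\sigma\,y-(\vartheta f)',\qquad y(0)=0,\qquad
\|(\vartheta f)'\|\le\frac{2F}{\sqrt\eta}.
$$
Since $\int_{\eta'}^\eta\Omega^2\ge\Omega^2(\eta)(\eta-\eta')/3$,
\begin{equation}\label{y}
\|y\|\le2F\sqrt\eta\int_0^1\frac{dx}{\sqrt x}\,
e^{-\Omega^2\eta(1-x)/3\sigma}
\lesssim F\sqrt\eta\,\min\Big(1,\frac\sigma{\Omega^2\eta}\Big).
\end{equation}
As $\sigma w'=-\Omega^2y$, this gives $\|w'\|\lesssim F/\sqrt\eta$. Moreover
$\vartheta$ is non-decreasing, so (\ref{R}) gives
$\|w\|\le\vartheta F\sqrt\eta$ and hence $\sigma\|w'\|\le2m^2F\sqrt\eta$. The
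two bounds combine into
\begin{equation}\label{wprime}
\|w'\|\lesssim\frac F{\sqrt\eta}\,\min(1,\gamma).
\end{equation}

{\bf Convergence:} Assume $\sigma\eta_*\ge1$ and take $f=A_\infty=a+KA_\infty$.
Eq.~(\ref{smooth}) gives $F\lesssim\bar a$. For $\eta\ge\eta_*$ we have
$1-\vartheta\le k^2/m^2\le X^2/\gamma$. With (\ref{y}) it follows that, at all
times,
$$
\|(R-1)A_\infty\|\lesssim\bar a\sqrt\eta\,\min(1,\gamma^{-1})
\le\bar a\,(\eta_*\eta)^{1/4}.
$$
Now $A-A_\infty=RK(A-A_\infty)+(R-1)A_\infty$. Using (\ref{contr}) with $s=1/4$
we find $|A-A_\infty|_{1/4}\lesssim\bar a\,\eta_*^{1/4}$. Thus, for
$\eta\ge\eta_*$ and uniformly in $k\eta\le X$,
\begin{equation}\label{limit}
\boxed{\;S_B(\eta,k)=\frac{2k^2\eta}{e^2N}
\left[\cS(k\eta)+O\big((\eta_*/\eta)^{1/4}\big)\right].\;}
\end{equation}
The conductivity, the self-coupling and the symmetry breaking scale enter only
through $\eta_*$.

{\bf Outside the horizon:} At $k=0$ and $\eta=1$, $a$ is proportional to
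$q_TJ_2^2(q)/q^4$. With the same factor, $A_\infty$ is proportional to
$q_Th(q)$, where
$$
h(q)=\frac{J_2^2(q)}{q^4}+\int_0^1dx\,\kappa(x)\,x^3\,h(qx),\qquad
\cS(0)=\frac{75\pi^4}8\int_0^\infty q^4h^2\,dq .
$$
Every term in the iteration of this equation is non-negative, so
\begin{equation}\label{two}
\cS_0\le\cS(0)\le\cS_{\max}.
\end{equation}
The bound (\ref{ceiling}) is therefore attained within a factor
$\cS_{\max}/\cS_0<15.5$.

A Mellin transform $\int_0^\infty dq\,q^{z-1}$ turns the integral operator into
multiplication by $\hat\kappa(3-z)$. The transform of the source is a
Weber-Schafheitlin integral \cite{W},
$$
\int_0^\infty q^{z-5}J_2^2(q)\,dq=
\frac{\Gamma(\frac z2)\,\Gamma(\frac52-\frac z2)}
{2\sqrt\pi\,\Gamma(3-\frac z2)\,\Gamma(5-\frac z2)},\qquad0<{\rm Re}\,z<5 .
$$
Plancherel's theorem on the line ${\rm Re}\,z=5/2$ gives the exact amplitude
\begin{equation}\label{exact}
\cS(0)=\frac{75\pi^2}{64}\int_{-\infty}^\infty d\omega\;
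\frac{|\Gamma(\frac54+\frac{i\omega}2)|^4}
{|\Gamma(\frac74+\frac{i\omega}2)\,\Gamma(\frac{15}4+\frac{i\omega}2)|^2}\;
\frac1{|1-\hat\kappa(\frac12+i\omega)|^2}.
\end{equation}
Equating the potential to the unperturbed phase gradient, in the manner of
ref.~\cite{V}, amounts to omitting the last factor and gives $\cS_0$.

{\bf Inside the horizon:} Set $k=1$ and fix $0<s<2$. The appendix shows that
$\hat\kappa(-s)$ is finite, that $K_y(1,x)\to0$ as $y\to\infty$, and that
$\eta^s\|a(\eta)\|$ is bounded by a constant $M_a$. By (\ref{dom}) and
dominated convergence there is a time $\eta_1$ such that
$$
\int_0^\eta d\eta'\,|K_1(\eta,\eta')|\,(\eta/\eta')^s\le\tfrac12
\qquad\mbox{for }\eta\ge\eta_1 .
$$
The quantity $M(\eta)=\sup_{\eta'\le\eta}\eta'^s\|A_\infty(\eta')\|$ is finite.
From $A_\infty=a+KA_\infty$ it obeys
$M(\eta)\le\max[M(\eta_1),M_a+M(\eta)/2]$, so it is bounded. Hence
\begin{equation}\label{tail}
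\cS(y)=O(y^{-5+\delta})\quad\mbox{as }y\to\infty,\quad
\mbox{for every }\delta>0 .
\end{equation}
In the limiting spectrum, the comoving power in a mode grows as $\eta$ outside
the horizon and then decays at least as fast as $\eta^{-4+\delta}$. The flux is
not frozen in, despite the high conductivity.

Eq.~(\ref{tail}) also provides a check of the large $N$ expansion. It makes
$\int d^3y\,\cS(y)$ finite, so the limiting spectrum has
$e^2\br{\vec A^2}=O(1/N\eta^2)$. This is smaller than the scalar mass term
$15/4\eta^2$ by a factor of order $1/N$ that does not grow with time.

\subsection{The displacement current}\label{sec:disp}

The mass $m$ eventually exceeds $\sigma$, and the photon then becomes
underdamped. The neglect of $A''$ therefore needs a proof.

Let $\tilde A$ solve the complete equation (\ref{full}), with $k\eta_f\le X$.
It exists, is unique and has finite norm $|\tilde A|_{1/2}$ by Volterra
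iteration, because the Green function of
$\partial_\eta^2+\sigma\partial_\eta+\Omega^2$ is bounded on $[0,\eta_f]$. Put
$$
f=a+K\tilde A,\qquad w=Rf,\qquad d=\tilde A-w,\qquad\Psi=\tilde A'+\sigma d .
$$
By (\ref{smooth}), $F\lesssim\bar a+|\tilde A|_{1/2}$. The equations for
$\tilde A$ and $w$ give $\Psi'=-\Omega^2d$ and $d'=\Psi-\sigma d-w'$. Since
$\Omega$ increases,
$$
\frac d{d\eta}\left[\|d\|^2+\frac{\|\Psi\|^2}{\Omega^2}\right]
\le-2\sigma\|d\|^2-2(d,w')\le\frac{\|w'\|^2}{2\sigma}.
$$
The bracket vanishes at $\eta=0$. Insert (\ref{wprime}) and use
$\min(1,\gamma)\le(\eta/\eta_*)^s$ for $s=1/4$ and $s=1/2$. Integration gives
$|d|_s\lesssim F\sigma^{-1/2}\eta_*^{-s}$. Finally
$\tilde A-A=d+RK(\tilde A-A)$, so that
$$
|\tilde A-A|_s\lesssim\frac{\eta_*^{1/2-s}}{\sqrt{\sigma\eta_*}}\,
\big(\bar a+|\tilde A|_{1/2}\big).
$$
Suppose $\sigma\eta_*$ exceeds a suitable constant depending only on $X$. The
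case $s=1/2$ then gives $|\tilde A|_{1/2}\lesssim\bar a$, and the two cases
together give
\begin{equation}\label{disp}
\|\tilde A-A\|\lesssim\frac{\bar a\sqrt\eta}{\sqrt{\sigma\eta_*}}\,
\min\left[1,\Big(\frac{\eta_*}\eta\Big)^{1/4}\right].
\end{equation}
For $k\eta\le X$, eq.~(\ref{limit}) thus holds unchanged for the complete
equation. The bound (\ref{ceiling}) holds at all times up to a factor
$1+O((\sigma\eta_*)^{-1/2})$.

\subsection{Spinodal decomposition in Minkowski space-time}

We now return to the setting of ref.~\cite{BVS1}. Eqs.~(\ref{K})--(\ref{full})
apply with $\eta\to t$ and with the growing modes of that reference,
$$
u_q(t)\simeq u_0\,e^{\mu t-q^2t/2\mu},\qquad\xi=\sqrt{2t/\mu}.
$$
We work to leading order in $1/\mu t$ at fixed $k\xi$, $z=m(t)/\mu$ and
$\beta=\sigma/2\mu$. This subsection is an asymptotic calculation, and we do
not claim uniform error bounds for it.

The Gaussian integrals in (\ref{a}) give
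$$
\|a\|^2=\frac{\pi^{3/2}\xi}{2e^2N}\,e^{-k^2\xi^2/4}.
$$
Since $m^2$ grows as $e^{2\mu t}$ up to a power, $A$ is built up during the
last few units of $1/\mu$. In that interval $a$ changes by a fraction
$O(1/\mu t)$, and $k^2/\mu^2$ is of the same order. Also
$|G_p(t,t')|\le e^{\mu(t-t')}/2\mu$, which in (\ref{K}) gives
$|K_k|\le2^{5/2}/t$. So here the memory term is a correction of relative order
$1/\mu t$. What remains is a London equation of the type found in
ref.~\cite{CK},
$$
\ddot A+\sigma\dot A+m^2(t)\,(A-a)=0 .
$$
As in that reference we write $A=a(1-\psi)$. With $z\propto e^{\mu t}$ as the
variable, $\psi_{zz}+(1+2\beta)\psi_z/z+\psi=0$ and $\psi(0)=1$. Therefore
\begin{equation}\label{spin}
\boxed{\;S_B(t,k)\simeq\frac{\pi^{3/2}}{e^2N}\,k^2\xi\,e^{-k^2\xi^2/4}
\left[1-\Gamma(1+\beta)\Big(\frac2z\Big)^\beta J_\beta(z)\right]^2 .\;}
\end{equation}
The vacuum quench is the case $\beta=0$, and the hot plasma is $\beta\gg1$.

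If the linear stage is extrapolated to the nonlinear time, as in
ref.~\cite{BVS1}, then $z^2=4e^2N/\lambda$. For $e^2N\ll\lambda(1+\beta)$ the
bracket reduces to $e^2N/[\lambda(1+\beta)]$. In the plasma this gives
$$
S_B\simeq16\pi^{5/2}\,\frac{\alpha N}{\lambda^2}\,\frac{\mu^2}{\sigma^2}\,
k^2\xi\,e^{-k^2\xi^2/4},\qquad\alpha=\frac{e^2}{4\pi}.
$$
This agrees with the plasma estimate of ref.~\cite{BVS1} up to a numerical
factor. For stronger coupling the enhancement by $1/\lambda^2$ stops, because
$|\psi|\le1$ and the bracket never exceeds 2.

\subsection{Consequences for cosmology}

For $k\eta\ll1$ the lowest order solution in the scaling stage is
$$
A^{(1)}(\eta)=\frac1\sigma\int_0^\eta d\eta'\,m^2a
=\gamma(\eta)\int_0^1dx\,x^2a(x\eta).
$$
Its spectrum is a constant times $\gamma^2k^2\eta/(e^2N)$, which grows as
$\eta^7$. By (\ref{limit}) and (\ref{two}) it is too large by a factor of order
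$\gamma^2$ once $\eta\gg\eta_*$.

In terms of physical quantities and the Hubble rate $H$,
$$
\gamma=\frac{m_{\rm ph}^2}{\sigma_{\rm ph}H},\qquad
\sigma\eta_*=\Big(\frac{\sigma_{\rm ph}^2}{m_{\rm ph}H}\Big)^{2/3}.
$$
Take $m_{\rm ph}\sim10^{14}$ GeV, as for a transition near the unification
scale. At the electroweak epoch $\sigma_{\rm ph}\sim10^4$ GeV and
$H\sim10^{-14}$ GeV. Then $\gamma\sim10^{38}$ and $\sigma\eta_*\sim10^5$.

We adopt the definition of ref.~\cite{BVS1},
$r(L)=(2\pi^2\rho_\gamma)^{-1}\int_0^{2\pi/L}k^2S_B\,dk$ with
$\rho_\gamma=\pi^2T^4/15$. The bound (\ref{ceiling}) gives
\begin{equation}\label{r}
r(L)\le\frac{96\pi\,\cS_{\max}}{e^2N}\;\frac\eta L\;\frac1{(LT)^4}.
\end{equation}
For $L=1$ Mpc, $LT\simeq3.7\times10^{25}$. Rounding upwards, we obtain:
\begin{center}
\begin{tabular}{lccc}
\hline
epoch&\quad$\eta/L$\quad&\quad lowest order \cite{BVS2}\quad&
\quad eq.~(\ref{r})\quad\\ \hline
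electroweak&$10^{-9}$&$r\sim10^{-34}$&$r<10^{-107}/(e^2N)$\\
QCD&$10^{-6}$&$r\sim10^{-14}$&$r<10^{-104}/(e^2N)$\\ \hline
\end{tabular}
\end{center}
Even if the scaling stage lasts until $\eta=L$, we have $r<10^{-98}/(e^2N)$.
For a coupling of electromagnetic strength all these values are far below the
dynamo threshold.

\section{Conclusions}

We have solved the large $N$ Schwinger-Dyson equation for the magnetic spectrum
of refs.~\cite{BVS1,BVS2} without expanding in the gauge coupling. In the
scaling stage the solution rests on two properties of the memory kernel. It is
dominated by a probability density, because of causality and the concavity of
the scalar modes in position space. The mean of that density is $5/9$, which
makes the kernel a contraction on growing fields.
\begin{itemize}
\item The expansion in the coupling is controlled by $m^2\eta/\sigma$ and fails
after the time $\eta_*$. From then on the spectrum is proportional to
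$1/(e^2N)$, and outside the horizon it grows as $\eta$ instead of $\eta^7$.
\item The conductivity delays the saturation but does not affect its level.
\item The large amplitude of the scalar fluctuations cannot compensate the
factor $(LT)^{-4}$, since it cancels between the source and the screening.
\end{itemize}

These results hold at leading order in $1/N$. They take as input the scalar
scaling solution and an Ohmic plasma at rest. We have not treated corrections
at finite $N$, the full crossover between the spinodal and scaling stages, or
the evolution after scaling ends. The amplitude $\cS(0)$ is fixed by
eq.~(\ref{exact}) and bounded by eq.~(\ref{two}), but we have not evaluated it
numerically.

\appendix
\section{Estimates on the Bessel integrals}

By scaling we set $\eta=1$, $\eta'=x$, $\tau=1-x$ and $c=1$. Write
$\bar q=1+q$ and $\bar p=1+p$. The behavior of $J_2$ and $Y_2$ at small and
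large argument gives
\begin{equation}\label{basic}
|u_q(x)|\lesssim\frac{x^{5/2}}{(1+qx)^{5/2}},\qquad
|u_q'(1)|\lesssim\bar q^{-3/2},\qquad
\bar p\,|G_p|+|\partial_\eta G_p|\lesssim1+(\bar px)^{-3/2},
\end{equation}
with absolute constants. For $k\le X$, $\bar p$ and $\bar q$ are comparable,
and so
\begin{equation}\label{prod}
|u_q(x)|\,\big(\bar q\,|G_p|+|\partial_\eta G_p|\big)
\lesssim\bar q^{-5/2}\min(1,\bar qx).
\end{equation}

{\bf Size of the kernel:} Eq.~(\ref{prod}) shows that (\ref{K}) converges
absolutely, that $K_k$ is continuous with $K_k(1,1)=0$, and that
$$
\kappa(x)\lesssim\int_0^\infty\frac{dq}{\bar q^2}\,\min(1,\bar qx)
\lesssim x\,(1+|\ln x|).
$$
Hence $\hat\kappa(-s)$ is finite for $s<2$. At fixed $x$ and large $k$,
eq.~(\ref{basic}) bounds $|K_k(1,x)|$ by a multiple of
$\int_q\bar q^{-3}\bar p^{-1}=O(k^{-1}\ln k)$, which tends to zero.

{\bf The source:} By Cauchy-Schwarz,
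$$
\int_qq_T^2\,u_q'^2u_p^2\le
\Big(\int_qq_T^2\,u_q'^4\Big)^{1/2}\Big(\int_qq_T^2\,u_q^4\Big)^{1/2}.
$$
The right side is finite by (\ref{basic}) and independent of $k$. This proves
the first inequality in (\ref{smooth}). Next, $|q_T|\le\min(q,p)$ and
$\max(q,p)\ge k/2$, so at large $k$
$$
e^2N\|a(1)\|^2\lesssim\int_q\frac{\min(q,p)^2}{\bar q^5\,\bar p^5}
=O(k^{-5}\ln k).
$$
For $k=1$ this means $\|a(\eta)\|^2=O(\eta^{-4}\ln\eta)$, as used in section
\ref{sec:limit}.

{\bf Derivative of the kernel:} The derivative of $1/I$ contributes $-2K_k$,
which is bounded. It remains to integrate
$q_T^2\,u_q(x)\,\partial_\eta[u_q(\eta)G_p(\eta,x)]$ over $\vec q$. Split the
integral at $\Lambda=(2X+2)/x$. By (\ref{basic}) and (\ref{prod}), the region
$q<\Lambda$ contributes at most a multiple of $\Lambda x\lesssim1$.

For $q>\Lambda$ all Bessel arguments exceed one. Their asymptotic forms show
that the integrand is a constant times
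$$
\frac{q_T^2}{q^5}\left[2\cos(qx-\varphi)\cos(q-\varphi+p\tau)
+O\Big(\frac1{qx}\Big)\right],\qquad\varphi=\frac{5\pi}4 .
$$
Now $p=q+k_\parallel+O(1/q)$, with $k_\parallel=\vec k\cdot\vec q/q$. The
bracket is therefore
$$
\cos(2q\tau+k_\parallel\tau)+\cos(2q+k_\parallel\tau-2\varphi)+O(1/qx).
$$
At fixed direction of $\vec q$ the radial measure is $dq/q$. The remainder
contributes $O(1/\Lambda x)$ and the second cosine $O(1)$. The first cosine
contributes $O(1+|\ln\tau|)$: bound it by one for $q<1/\tau$ and integrate by
parts beyond. The integrals converge locally uniformly for $0<\eta'<\eta$,
which justifies the differentiation. Restoring $\eta$,
\begin{equation}
|\partial_\eta K_k(\eta,\eta')|\lesssim
\frac{1+|\ln(1-\eta'/\eta)|}{\eta^2},\qquad k\eta\le X .
\end{equation}
This is integrable in $\eta'$, and $K_k(\eta,\eta)=0$. The second inequality in
(\ref{smooth}) follows.

\end{document}
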